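\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\G}{\mathbf\Gamma}
\newcommand{\N}{\mathbf N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Non-cutoff Boltzmann equation]{The exact threshold for Gelfand--Shilov smoothing in the non-cutoff spatially homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20, 35B65}
\keywords{Boltzmann equation, spectral decomposition, Gelfand--Shilov class, Shubin space}

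\begin{abstract}
Glangetas, Li and Xu proved Gelfand--Shilov smoothing for small $L^2$ fluctuations around the Maxwellian, for Maxwellian molecules with angular singularity of order $2s$. We replace smallness by the positivity of an explicit concave functional $\fa$ of the datum. In each Shubin space of order $r>-1-2s$, the set $\{\fa>0\}$ is exactly the interior of the set of data having a local solution, and $\fa$ is the optimal initial growth rate of the Gelfand--Shilov radius. For $r\le-1-2s$, generic data have no solution. We also prove global smoothing and decay, at the exact spectral gap rate, for a class of large data containing the ball $\|g^0\|_{L^2}^2\le3/4$ and all normalized probability measures which are sub-Gaussian with parameter $2$. Without a condition on the datum, smoothing fails even for positive densities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

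This paper concerns the Cauchy problem
\begin{equation}\label{boltz}
\partial_tf=Q(f,f),\qquad f|_{t=0}=f^0,\qquad t\ge0,\ v\in\R^3,
\end{equation}
for the collision operator of Maxwellian molecules
$$
Q(g,f)(v)=\int_{\R^3}\int_{\Sp^2}b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)\big(g(v_*')f(v')-g(v_*)f(v)\big)\,d\sigma\,dv_*,
$$
where $v',v_*'=\frac12(v+v_*\pm|v-v_*|\sigma)$. We call the kernel $b$ \emph{admissible} if it is supported in $[0,1]$ and
\begin{equation}\label{beta}
\beta(\theta)=2\pi b(\cos2\theta)\sin2\theta\approx\theta^{-1-2s},\qquad0<\theta\le\pi/4 .
\end{equation}
Here $0<s<1$ is fixed and $\approx$ means a two-sided bound. All kernels below are admissible. We put $d\nu=2\beta(\theta)d\theta$ on $(0,\pi/4]$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $f=\mu+\sqrt\mu\,g$. Then \eqref{boltz} becomes
\begin{equation}\label{eq}
\partial_tg+\cL g=\G(g,g),\qquad g|_{t=0}=g^0,
\end{equation}
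with $\G(g,h)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu h)$ and $\cL g=-\G(\sqrt\mu,g)-\G(g,\sqrt\mu)$. The kernel of $\cL$ is $\mathcal N=\sqrt\mu\,\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}$, and its spectral gap is
$$
\lambda_{2,0}=\int(1-\sin^4\theta-\cos^4\theta)\,d\nu .
$$
Set $\cH=-\Delta+|v|^2/4$ and $\N=\cH-\frac32$. The Gelfand--Shilov space $S^{1/2s}_{1/2s}$ consists of those $g$ for which $e^{c\cH^s}g\in L^2$ for some $c>0$. We denote by $X^r$ the space of real elements of the Shubin space $\cH^{-r/2}L^2$ which are orthogonal to $\mathcal N$, with norm $\|g\|_r=\|\N^{r/2}g\|_{L^2}$. We write $\|\cdot\|$ for the $L^2$ norm.

In the Hermite basis, \eqref{eq} is a triangular system of differential equations, see \eqref{ODE}. A \emph{solution} is a family $g(t)$, bounded in $\mathscr S'(\R^3)$ on compact time intervals, whose Hermite components satisfy this system. There is at most one, and the weak solutions of \cite{GLX} are of this kind.

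Lerner, Morimoto, Pravda-Starov and Xu \cite{LMPX} established the $S^{1/2s}_{1/2s}$ smoothing effect for small radial data in $X^0$. Glangetas, Li and Xu \cite{GLX} removed the symmetry assumption: if $g^0\in X^0$ and $\|g^0\|^2\le\varepsilon_0$, then
\begin{equation}\label{old}
\|e^{c_0t\cH^s}g(t)\|\le Ce^{-\lambda_{2,0}t/4}\|g^0\| .
\end{equation}
Li and Xu \cite{LX} then proved the analogue of \eqref{old} for small \emph{radial} data in $X^r$, $-\frac32-2s<r<-\frac32$. For large data, Barbaroux, Hundertmark, Ried and Vugalter \cite{BHRV} proved Gevrey smoothing of $f$ itself; this does not control the fluctuation $g$, which carries the weight $\mu^{-1/2}$. For the Landau equation, Morimoto, Pravda-Starov and Xu \cite{MPX} obtained Gelfand--Shilov smoothing of $g$ without smallness, for normalized $f^0\ge0$ with $g^0\in L^1\cap L^2$. It is therefore natural to ask whether smallness can be dropped in \eqref{old}. We show that it cannot, and we find the condition which replaces it.

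For $z\in\C^3$ write $z\cdot z=\sum z_i^2$ and $|z|^2=\sum|z_i|^2$. We use the Bargmann transform \cite{Ba} in the form
$$
\mathcal Bg(z)=e^{-z\cdot z/2}\int e^{z\cdot v}\sqrt\mu\,g\,dv,\qquad
w_g(z)=e^{-|z|^2/2}\big(1+\mathcal Bg(z)\big).
$$
For $\kappa\in\Sp^2$, let $\langle\cdot\rangle_\kappa$ be the mean over the unit vectors $\eta\perp\kappa$. For integers $K\ge4$, $\psi\in\R$ and $x\in\R^3$, define
\begin{gather}
a_K(g;\kappa,\psi,x)=K^{-s}\int\Big\langle1-w_g\big(\sqrt K\theta e^{i\psi}\eta\big)e^{i\sqrt K\theta\,x\cdot\eta}\Big\rangle_\kappa d\nu(\theta),\label{symbol}\\
\alpha_K(g)=\inf_{\kappa,\psi,x}\re a_K(g;\kappa,\psi,x),\qquad\fa(g)=\liminf_{K\to\infty}\alpha_K(g).\nonumber
\end{gather}
If $\theta^{1+2s}\beta(\theta)\to b_0$ as $\theta\to0$, which is the case for the physical kernel, this reduces to
\begin{equation}\label{power}
\fa(g)=\frac{b_0}\pi\min_{\kappa,\psi,x}\int_{\kappa^\perp}\frac{1-\re\big(w_g(e^{i\psi}\xi)e^{ix\cdot\xi}\big)}{|\xi|^{2+2s}}\,d\xi .
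\end{equation}

Our main theorem describes the local Cauchy problem for data of any size.

\begin{theorem}\label{local}
Let $r>-1-2s$. Then $\fa$ is concave and Lipschitz on $X^r$, $\fa(0)>0$, and the following hold.
\begin{enumerate}
\item If $g^0\in X^r$ and $0<c<\fa(g^0)$, then \eqref{eq} has a solution on some interval $[0,T]$, $T>0$, and
$$
\|e^{ct\cH^s}g(t)\|_r\le2\|g^0\|_r,\qquad0\le t\le T .
$$
\item For every $g^0$ in a residual subset of $X^r$, every $c\ge0$ with $c>\fa(g^0)$ and every $T>0$, there is no solution such that $e^{ct\cH^s}g(t)$ is bounded in $\mathscr S'$ on $[0,T]$.
\item The interior in $X^r$ of the set of data having a local solution is $\{\fa>0\}$.
\end{enumerate}
If $r\le-1-2s$, the data having a local solution form a meagre subset of $X^r$.
\end{theorem}

The next theorem is global in time.

\begin{theorem}\label{global}
Let $r>-1-2s$.
\begin{enumerate}
\item There are $\varepsilon_0,c_0,C>0$ such that every $g^0\in X^r$ with $\|g^0\|_r\le\varepsilon_0$ has a global solution, and
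\begin{equation}\label{rate}
\|e^{c_0t(\N-4)_+^s}g(t)\|_r\le Ce^{-\lambda_{2,0}t}\|g^0\|_r,\qquad t\ge0 .
\end{equation}
\item Let $g^0\in\mathscr S'$ be real and orthogonal to $\mathcal N$, and suppose that
\begin{equation}\label{W}
|w_{g^0}(z)|\le1\qquad\text{for all }z\in\C^3 .
\end{equation}
Then the solution is global, and $g(t)\in S^{1/2s}_{1/2s}$ for all $t>0$. Moreover $\|e^{c_0t(\N-4)_+^s}g(t)\|\le Ce^{-\lambda_{2,0}t}$ for $t\ge1$, and \eqref{rate} holds if $g^0\in X^r$. Here $c_0,C>0$ may depend on $g^0$.
\item Condition \eqref{W} holds if $g^0\in X^0$ and $\|g^0\|^2\le3/4$. If $f^0$ is a probability measure with mean $0$ and $\int|v|^2df^0=3$, it is equivalent to
\begin{equation}\label{subg}
\int e^{x\cdot v}df^0(v)\le e^{|x|^2}\qquad\text{for all }x\in\R^3 .
\end{equation}
\end{enumerate}
\end{theorem}

Finally, neither $f^0\ge0$ nor $\fa(g^0)>0$ can serve as the hypothesis of the global theorem.

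\begin{theorem}\label{counter}
\begin{enumerate}
\item For every kernel there is a radial $g^0\in\mathscr S\cap\mathcal N^\perp$ with $f^0>0$ whose formal solution belongs to $\mathscr S'$ for no $t>0$.
\item For every $s$ there are a kernel and a finite Hermite sum $g^0\in X^0$ with $\fa(g^0)>0$ whose solution is not global.
\end{enumerate}
\end{theorem}

\begin{remark}
1) After decreasing $c_0$, \eqref{rate} with $r=0$ gives \eqref{old} with any rate less than $\lambda_{2,0}$. The rate in \eqref{rate} is optimal: the third Hermite component evolves linearly, and $\cL$ has the eigenvalue $\lambda_{2,0}$ on it.

2) The last assertion of Theorem \ref{local} shows that the full range of \cite{LX} cannot be extended to non-radial data.

3) Condition \eqref{subg} holds for all normalized Gaussians with covariance less than $2I$, and $\|g^0\|$ is unbounded among these. For radial $f^0\ge0$, it is necessary and sufficient for $\fa(g^0)$ to be positive for every kernel (Remark \ref{sharpW}).

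4) If $f^0\ge0$, then \eqref{boltz} has a unique global weak solution (see \cite{TV}), whose moments solve the triangular system. Non-existence for \eqref{eq} then means that this solution loses the Gaussian weight.

5) For a fixed kernel we do not characterize the data with a global solution. Theorem \ref{local} also does not decide the fate of each individual datum with $\fa\le0$.
\end{remark}

The Fourier form of the collision operator, its invariance under multiplication by Gaussians and its triangular structure are due to Bobylev \cite{B84,B88}; see \cite{Ka} for a formulation in Fock space. Bobylev also observed that the temperature of the tails can increase, and the moment argument for Theorem \ref{counter} is in that spirit. Energy estimates with subadditive weights come from \cite{LMPX,GLX}. Comparison arguments at real frequencies appear in \cite{B88,CGT,DFT}. Our non-existence proof follows the principle of the Lax--Mizohata theorem \cite{Mi}. The new ingredients are the control of the Bobylev formula at complex frequencies, the resulting bilinear estimate, and the identification of \eqref{symbol} as the symbol of the equation linearized at $g$.

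Section \ref{S2} sets up the spectral framework, and Section \ref{S3} states the estimates of the collision operator. Existence is proved in Section \ref{S4} and non-existence in Section \ref{S5}. The proofs of two technical propositions are postponed to Sections \ref{S6} and \ref{S7}.

\section{The spectral analysis in the Bargmann representation}\label{S2}

\subsection{The triangular system}
The transform $\mathcal B$ sends the orthonormal Hermite functions to the monomials $z^\alpha/\sqrt{\alpha!}$. From now on we identify $g$ with $\mathcal Bg$. The eigenspace $\{\N=k\}$ becomes the space $\cP_k$ of homogeneous polynomials of degree $k$, and $g_k$ denotes the component of $g$ in $\cP_k$. A series $\sum g_k$ is tempered if and only if $\|g_k\|$ grows at most polynomially. All spheres and groups carry their invariant probability measures. For $q\in\cP_k$,
\begin{equation}\label{S5norm}
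\|q\|^2=\frac{(k+2)!}2\int_{z\in\C^3,\,|z|=1}|q(z)|^2 .
\end{equation}

For $\xi=|\xi|\kappa\in\R^3$, put $\xi^+=\cos\theta\,(\xi\cos\theta+|\xi|\eta\sin\theta)$, $\xi^-=\xi-\xi^+$ and
$$
B_\theta(p,q)(\xi)=\big\langle p(\xi^-)q(\xi^+)\big\rangle_\kappa .
$$
The mean of $(|\xi|\eta\cdot y)^n$ vanishes for odd $n$, and is a multiple of $(|\xi|^2|y|^2-(\xi\cdot y)^2)^{n/2}$ for even $n$. Hence $B_\theta$ maps $\cP_j\times\cP_m$ into $\cP_{j+m}$. We have $\widehat{\sqrt\mu g}(\xi)=e^{-|\xi|^2/2}\mathcal Bg(-i\xi)$ and $|\xi^+|^2+|\xi^-|^2=|\xi|^2$. The Bobylev formula \cite{B88} therefore reads
$$
\G(p,q)=\int\big[B_\theta(p,q)-p(0)q\big]d\nu(\theta).
$$
Orthogonality to $\mathcal N$ means that $g_0=g_1=0$ and that $g_2$ is harmonic. It is preserved in time, and \eqref{eq} is the system
\begin{equation}\label{ODE}
\partial_tg_k+\cL g_k=\sum_{\substack{j+m=k\\ j,m\ge2}}\G(g_j,g_m),\qquad k\ge2 .
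\end{equation}
By induction on $k$, this system has a unique global solution, which we call the \emph{formal solution}.

\subsection{The eigenvalues}
Let $Y_l$ be a harmonic polynomial of degree $l$ and let $k=2n+l\ge1$. Then $(z\cdot z)^nY_l$ is an eigenvector of $B_\theta(1,\cdot)$ with eigenvalue $\cos^k\theta\,P_l(\cos\theta)$, where $P_l$ is the Legendre polynomial. It is an eigenvector of $\cL$ with eigenvalue
$$
\lambda_{n,l}=\int\big(1-\cos^k\theta\,P_l(\cos\theta)-\sin^k\theta\,P_l(\sin\theta)\big)d\nu .
$$
We use the following estimate from \cite[Theorem 2.2]{LMPX2}, also recalled in \cite[Section 2]{GLX}:
\begin{equation}\label{eig}
\lambda_{n,l}\approx k^s+l^{2s}\qquad(n+l\ge2).
\end{equation}
Put $\omega_k=\int(1-\cos^k\theta-\sin^k\theta)d\nu$ for $k\ge4$, and $\omega_2=\omega_3=\omega_4=\lambda_{2,0}$.

\begin{lemma}\label{omega}
We have $\cL\ge\omega_k$ on $\cP_k\cap\mathcal N^\perp$, $\omega_k\approx k^s$ and $\omega_k-\omega_4\gtrsim(k-4)_+^s$. There is $\delta_0>0$ such that
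$$
\omega_{j+m}\le\omega_j+\omega_m-\delta_0\qquad(j,m\ge2).
$$
\end{lemma}

\begin{proof}
For $k\ge4$ the first claim follows from $|P_l|\le1$. For $k=2,3$ one computes $\lambda_{0,2}=\frac32\lambda_{2,0}$, $\lambda_{1,1}=\lambda_{2,0}$ and $\lambda_{0,3}=\frac94\lambda_{2,0}$. The next two claims follow from \eqref{beta} and the strict monotonicity of $\omega_k$ for $k\ge4$. For $j,m\ge4$,
$$
\omega_j+\omega_m-\omega_{j+m}=\int\big[(1-\cos^j\theta)(1-\cos^m\theta)+(1-\sin^j\theta)(1-\sin^m\theta)-1\big]d\nu .
$$
This increases with $j$ and $m$, and at $j=m=4$ it equals $\delta_0=2\int\sin^4\theta\cos^4\theta\,d\nu$. Replacing an index $2$ or $3$ by $4$ gives the remaining cases.
\end{proof}

\subsection{The Bobylev formula at complex frequencies}
Let $A_\tau$, $\tau\ge0$, be the rotation of imaginary angle $i\tau$ about $e_3$. Thus $A_\tau e_1=(\cosh\tau,i\sinh\tau,0)$, and for real unit vectors $\sigma$,
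\begin{equation}\label{contract}
|A_\tau\sigma|^2=(\sigma_1^2+\sigma_2^2)\cosh2\tau+\sigma_3^2\le\cosh2\tau=|A_\tau e_1|^2 .
\end{equation}
Every $z$ with $z\cdot z\ne0$ can be written $z=\zeta RA_\tau e_1$ with $\zeta\in\C$ and $R\in SO(3)$. Indeed, if $\zeta^2=z\cdot z$, then $z/\zeta=x+iy$ with $x\perp y$ and $|x|^2-|y|^2=1$. Set
$$
\sigma^+_\phi=(\cos\theta,\sin\theta\cos\phi,\sin\theta\sin\phi),\qquad
\sigma^-_\phi=(\sin\theta,-\cos\theta\cos\phi,-\cos\theta\sin\phi).
$$
For polynomials $p,q$ we have
\begin{equation}\label{complex}
B_\theta(p,q)(\zeta RA_\tau e_1)=\int_0^{2\pi}p(\zeta\sin\theta\,RA_\tau\sigma_\phi^-)\,q(\zeta\cos\theta\,RA_\tau\sigma_\phi^+)\frac{d\phi}{2\pi}.
\end{equation}
For $\zeta>0$ and a real angle of rotation this is the definition of $B_\theta$, and both sides are entire in $\zeta$ and in the angle.

Write $M_u(y)=\max_{|z|\le y}|u(z)|$. By \eqref{contract}, \eqref{complex} and density,
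\begin{equation}\label{maxB}
|B_\theta(p,q)(z)|\le M_p(|z|\sin\theta)\,M_q(|z|\cos\theta),\qquad z\in\C^3 .
\end{equation}
Summing over homogeneous components extends $B_\theta$ and \eqref{complex} to entire functions. Hence \eqref{maxB} holds for them too.

\section{The estimates of the collision operator}\label{S3}

\subsection{The trilinear term}
The following proposition is proved in Section \ref{S6}.

\begin{proposition}\label{key}
Let $j,m\ge2$, $k=j+m$, $p\in\cP_j$ and $q\in\cP_m$. Then
\begin{gather}
\langle|p(\eta)|^2\rangle_\kappa\le C\frac{\|p\|^2}{\sqrt j\,j!}\qquad(\kappa\in\Sp^2),\label{circle}\\
\|\G(p,q)\|\le Ck^sj^{-1-s}\|p\|\,\|q\| .\label{bil}
\end{gather}
\end{proposition}

We shall sum \eqref{bil} by means of the next lemma.

\begin{lemma}\label{tri}
Let $r>-1-2s$. There are numbers $\epsilon_J\to0$ such that, for $J\ge1$ and all nonnegative sequences $(x_k)_{k\ge2}$,
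$$
\sum_{\substack{j>J,\ m\ge2\\k=j+m}}\Big(\frac k{jm}\Big)^{r/2}\frac{k^s}{j^{1+s}}\,x_jx_mx_k\le\epsilon_J\Big(\sum x_k^2\Big)^{1/2}\sum k^sx_k^2 .
$$
\end{lemma}

\begin{proof}
Let $a=\min(j,m)$ and $b=\max(j,m)$. Since $k\approx b$ and $j\ge\max(a,J)$, the coefficient is at most $Ca^{-r/2}\max(a,J)^{-1-s}b^{s/2}k^{s/2}$. The Cauchy--Schwarz inequality in $b$ and then in $a$ gives the claim with
$$
\epsilon_J^2=C\sum_aa^{-r}\max(a,J)^{-2-2s}.
$$
As $r+2+2s>1$, this sum is finite and tends to zero.
\end{proof}

\subsection{The coercivity constant}
Let $\nu_K$ be the image of $K^{-s}\nu$ under $\theta\mapsto y=\sqrt K\theta$. Then $d\nu_K\approx y^{-1-2s}dy$ on $(0,\sqrt K\pi/4]$, uniformly in $K$. In the definition of $\alpha_K$ we may take $x\perp\kappa$. For such $x$, with $J_0$ the Bessel function,
\begin{equation}\label{a0}
a_K(0;\kappa,\psi,x)=\int\big(1-e^{-y^2/2}J_0(y|x|)\big)d\nu_K\approx1+|x|^{2s}.
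\end{equation}
Stirling's formula gives
\begin{equation}\label{stirling}
2^{j/2}\Gamma(j/2+1)\approx j^{1/4}\sqrt{j!}.
\end{equation}
Hence $\int y^je^{-y^2/2}d\nu_K\lesssim j^{-3/4-s}\sqrt{j!}$ for $j\ge2$. By \eqref{circle}, for $r>-1-2s$,
\begin{equation}\label{lip}
|a_K(g;\cdot)-a_K(\tilde g;\cdot)|\lesssim\sum_{j\ge2}j^{-1-s}\|g_j-\tilde g_j\|\lesssim\|g-\tilde g\|_r .
\end{equation}
So $\fa$ is finite and Lipschitz on $X^r$, and $\fa(0)>0$. It is concave because $a_K$ is affine in $g$. By \eqref{a0} and \eqref{lip}, the sequence $\alpha_K(g)$ is bounded, and the infimum is attained at some $|x|\le C(g)$. Formula \eqref{power} then follows by dominated convergence.

The next proposition, proved in Section \ref{S7}, explains the role of $\fa$. Let $I_K$ be the set of integers in $[K,K+\sqrt K]$, and let $E_K=\bigoplus_{k\in I_K}\cP_k$.

\begin{proposition}\label{garding}
Let $p\in X^0$ be a polynomial and put $\cA=\cL-\G(p,\cdot)$.
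\begin{enumerate}
\item For each $\epsilon>0$ there is $C$ such that, for all polynomials $h\in\mathcal N^\perp$,
$$
\re(\cA h,h)\ge(\fa(p)-\epsilon)\|h\|_s^2-C\|h\|^2 .
$$
\item For large $K$ there are $h\in E_K$ with $\|h\|=1$ and $\zeta_K\in\C$ with $\re\zeta_K=\alpha_K(p)$ such that
$$
\|\cA h-K^s\zeta_Kh\|\le CK^{3s/4}.
$$
\end{enumerate}
\end{proposition}

\section{The proof of existence and regularity}\label{S4}

In this section $g(t)$ is the formal solution. The energy estimates are made on the components of degree at most $n$, which solve a closed system. They are uniform in $n$, so that we can let $n\to\infty$.

\subsection{Small data}
Let $\phi$ solve $\phi'=1-Ae^{-\delta_0\phi}$, where $A>0$, and put
$$
h=\sum_{k\le n}k^{r/2}e^{\phi(t)\omega_k}g_k .
$$
As long as $\phi\ge0$, Lemma \ref{omega}, estimate \eqref{bil} and Lemma \ref{tri} with $J=1$ give
\begin{align*}
\frac12\frac d{dt}\|h\|^2&\le\big(\phi'-1+C_re^{-\delta_0\phi}\|h\|\big)\sum\omega_k\|h_k\|^2\\
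&=e^{-\delta_0\phi}\big(C_r\|h\|-A\big)\sum\omega_k\|h_k\|^2 .
\end{align*}
Thus $\|h\|$ is nonincreasing if $C_r\|h(0)\|<A$.

\begin{proof}[Proof of Theorem \ref{global} (1)]
Take $A=\frac12$, $\phi(0)=0$ and $\varepsilon_0=1/(3C_r)$. Then
$$
\phi(t)=\frac1{\delta_0}\log\frac{1+e^{\delta_0t}}2\ge\max\Big(\frac t2,\ t-\frac{\log2}{\delta_0}\Big).
$$
By Lemma \ref{omega},
$$
\phi\omega_k=\phi\omega_4+\phi(\omega_k-\omega_4)\ge\lambda_{2,0}t-C+c_0t(k-4)_+^s ,
$$
which proves \eqref{rate}.
\end{proof}

If $g^0$ is a polynomial of any size, we may instead take $r=0$, $\phi(0)=1$ and $A$ large. Then $\|g_k(t)\|\le Ce^{-\omega_k/2}$ on some interval $[0,T_0]$. Inserting this in \eqref{ODE} gives
\begin{equation}\label{poly}
\sum_k\|g_k(t)-g_k^0\|\le Ct,\qquad0\le t\le T_0 .
\end{equation}

\subsection{Local solutions for large data}

\begin{proof}[Proof of Theorem \ref{local} (1)]
Let $5\epsilon=\fa(g^0)-c$, $t\le1$, $W_k=k^{r/2}e^{ctk^s}$ and $h=\sum_{k\le n}W_kg_k$. Then
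$$
\frac12\frac d{dt}\|h\|^2=c\|h\|_s^2-(\cL h,h)+\sum_{j,m\ge2}\frac{W_{j+m}}{W_m}\big(\G(g_j,h_m),h_{j+m}\big).
$$
Since $k^s$ is subadditive, \eqref{bil} and Lemma \ref{tri} bound the terms with $j>J$ by $C\epsilon_J\|h\|\|h\|_s^2$. Fix $J$ so large that $2C\epsilon_J\|g^0\|_r\le\epsilon$ and that $p=\sum_{j\le J}g_j^0$ satisfies $\fa(p)\ge\fa(g^0)-\epsilon$.

For $j\le J$ we have $W_{j+m}/W_m=1+O(m^{s-1})$ and $g_j(t)=g_j^0+O(t)$. By \eqref{bil}, the terms with $j\le J$ therefore differ from $(\G(p,h),h)$ by at most
$$
C\sum_k(t+k^{s-1})k^s\|h_k\|^2\le\epsilon\|h\|_s^2+C\|h\|^2 ,
$$
provided $t$ is small. Proposition \ref{garding} (1) now gives
$$
\frac12\frac d{dt}\|h\|^2\le-\epsilon\|h\|_s^2+C\|h\|^2
$$
as long as $\|h\|\le2\|g^0\|_r$. Hence $\|h(t)\|\le e^{Ct}\|g^0\|_r$ on an interval independent of $n$. Since $\cH^s\le\N^s+2$, the result follows on shortening this interval.
\end{proof}

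\subsection{Global solutions for large data}

\begin{proof}[Proof of Theorem \ref{global} (2)]
Put $u=1+g$.

\emph{Step 1: condition \eqref{W} is preserved.} Restrict $\nu$ to $\theta>\epsilon$, let $\Lambda$ be its mass, and let $Q^+=\Lambda^{-1}\int_{\theta>\epsilon}B_\theta\,d\nu$. The equation $\partial_tu=\Lambda(Q^+(u,u)-u)$ is solved by the Wild sum \cite{Wi}
$$
\sum_{n\ge1}e^{-\Lambda t}(1-e^{-\Lambda t})^{n-1}u^{(n)},\qquad u^{(1)}=1+g^0,\quad u^{(n)}=\frac1{n-1}\sum_{i=1}^{n-1}Q^+(u^{(i)},u^{(n-i)}).
$$
By \eqref{maxB}, every $u^{(n)}$ is bounded in modulus by $e^{|z|^2/2}$, and so is this convex combination. Its homogeneous components solve \eqref{ODE} for the truncated kernel. The coefficients of that triangular system converge as $\epsilon\to0$, so the components converge to $g_k(t)$. By Montel's theorem, $u(t)$ is entire and
\begin{equation}\label{Wt}
|u(t,z)|\le e^{|z|^2/2}.
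\end{equation}
Cauchy's inequality on $|z|^2=k$ and \eqref{S5norm} give $\|g_k(t)\|\lesssim k^{5/4}$. Thus $g$ is a global solution.

Summing \eqref{ODE} yields, for every $z\in\C^3$,
\begin{equation}\label{pointwise}
\partial_tu=\int\big[B_\theta(u,u)-u\big]d\nu .
\end{equation}
The sums and integrals converge locally uniformly, by \eqref{maxB} and the bound $\|B_\theta(1,q)-q\|\lesssim m^2\theta^2\|q\|$ on $\cP_m$.

\emph{Step 2: a barrier.} Expanding \eqref{W} at $0$ and varying the phase of $z$ gives $|g_2^0(z)|\le|z|^2/2$. Also $g_2(t)=e^{-\lambda_{0,2}t}g^0_2$. Put $d=d(t)=1-e^{-\lambda_{0,2}t}$. By \eqref{Wt},
$$
|u(t,z)|\le1+(1-d)|z|^2/2+C|z|^3\qquad(|z|\le1).
$$
So there is $c_1\in(0,1]$ such that
\begin{equation}\label{near}
M_{u(t)}(\sqrt x)\le e^{x/2-dx/4}\qquad\text{for }\sqrt x\le c_1d .
\end{equation}
Let $\Theta(t,x)=c\,d(t)^4\min(x,x^s)$ with $0<c\le\frac18$. This function is subadditive in $x$, and $x/2-\Theta$ increases with $x$. We claim that, if $c$ is small,
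\begin{equation}\label{barrier}
|u(t,z)|\le e^{|z|^2/2-\Theta(t,|z|^2)}.
\end{equation}

Fix $0<\varrho<1$. The function $\tilde u(t,z)=u(t,\varrho z)$ also satisfies \eqref{pointwise} and \eqref{near}. It suffices to prove \eqref{barrier} for $\tilde u$, with strict inequality for $z\ne0$. Since $|\tilde u|\le e^{\varrho^2|z|^2/2}$, strict inequality holds for small $t$, and also for large $|z|$ uniformly in $t$. By \eqref{near}, it holds for $0<|z|\le c_1d$.

If it fails somewhere, there is thus a first time $t>0$ at which equality holds at a point $z$ with $x=|z|^2>c_1^2d^2$. At this point, \eqref{pointwise} and \eqref{maxB} give
$$
-4c\lambda_{0,2}d^3x^s\le\partial_t\log|\tilde u|\le\int\Big[M_{\tilde u}(\sqrt x\sin\theta)M_{\tilde u}(\sqrt x\cos\theta)e^{-x/2+\Theta(t,x)}-1\Big]d\nu .
$$
The bracket is nonpositive, since \eqref{barrier} holds for $\tilde u$ at time $t$ and $\Theta$ is subadditive. For $\theta\le\frac\pi4c_1d/\sqrt x$, we use \eqref{near} for the first factor. The bracket is then at most
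$$
e^{-\frac18dx\sin^2\theta}-1\le-\tfrac1{16}\,d\,x\sin^2\theta .
$$
So the integral is at most $-c_2d^{3-2s}x^s\le-c_2d^3x^s$, where $c_2>0$ depends only on the kernel. This is a contradiction if $4c\lambda_{0,2}<c_2$, and \eqref{barrier} follows.

\emph{Step 3: decay.} Cauchy's inequality now gives
\begin{equation}\label{GS}
\|g_k(t)\|\lesssim k^{5/4}e^{-c\,d(t)^4k^s},
\end{equation}
so $g(t)\in S^{1/2s}_{1/2s}$ for $t>0$. By induction in \eqref{ODE}, each $g_k(t)$ tends to $0$ as $t\to\infty$. With \eqref{GS}, this gives $\|g(T_1)\|_r\le\varepsilon_0$ for some $T_1$. Given $T>0$, use \eqref{GS} on $[T,2T_1]$, and use part (1), started at $T_1$, for $t\ge2T_1$. We obtain
$$
\|e^{c_0t(\N-4)_+^s}g(t)\|_r\le Ce^{-\lambda_{2,0}t},\qquad t\ge T .
$$

If $g^0\in X^r$, the initial interval is covered by Theorem \ref{local} (1), once we know that $\fa(g^0)>0$. Since $g_2^0$ is harmonic, $|\langle g_2^0(\eta)\rangle_\kappa|=\frac12|g_2^0(\kappa)|\le\frac14$. Therefore, for small $y$,
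$$
\big\langle1-|w_{g^0}(ye^{i\psi}\eta)|\big\rangle_\kappa\ge y^2/4-Cy^3 .
$$
The left side is nonnegative for all $y$, by \eqref{W}. Integration against $\nu_K$ gives $\fa(g^0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} (3)]
Write $g_2^0=\frac12z\cdot Sz$, with $S$ real, symmetric and traceless. Then $\|g_2^0\|^2=\frac12\operatorname{tr}S^2\ge\frac34\|S\|_{\rm op}^2$, so $|g_2^0(z)|^2\le\frac13\|g_2^0\|^2|z|^4$. For every $k$ we have $|g_k^0(z)|^2\le\|g_k^0\|^2|z|^{2k}/k!$. Hence, with $x=|z|^2$,
$$
|\mathcal Bg^0(z)|^2\le\frac34\Big(\frac{x^2}3+\sum_{k\ge3}\frac{x^k}{k!}\Big)\le\sum_{k\ge2}(1-2^{1-k})\frac{x^k}{k!}=(e^{x/2}-1)^2 .
$$
This proves \eqref{W}. The assertion on measures follows from the identity
$$
|w_{g^0}(x+iy)|=e^{-|x|^2}\Big|\int e^{(x+iy)\cdot v}df^0\Big|,\qquad x,y\in\R^3 .
$$
Note that $g^0$ is tempered under \eqref{subg}, since Chernoff's bound gives $f^0(|v|>R)\lesssim R^Ce^{-R^2/4}$ for $R\ge1$.
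\end{proof}

\section{The proof of non-existence}\label{S5}

\subsection{Generic data}
For $r\in\R$, $c\ge0$ and $n\ge1$, let
$$
\mathcal E_{c,n}=\big\{g^0\in X^r:\ \|g_k(t)\|\le nk^ne^{-ctk^s}\ \text{ for }k\ge2,\ 0\le t\le1/n\big\}.
$$
This set is closed, since $g_k(t)$ is a polynomial in finitely many coefficients of $g^0$. If $e^{ct\cH^s}g(t)$ is bounded in $\mathscr S'$ near $t=0$, then $g^0\in\mathcal E_{c,n}$ for some $n$.

\begin{proposition}\label{unstable}
A polynomial $p\in X^r$ with $\fa(p)<c$ is not an interior point of $\mathcal E_{c,n}$.
\end{proposition}

\begin{proof}
Write $\fa=\fa(p)$. Choose $M$ with $M(c-\fa)>n+2+|r|$, and set
$$
\epsilon=s/(10M),\qquad t_K=MK^{-s}\log K .
$$
We let $K\to\infty$ along a sequence on which $|\alpha_K(p)-\fa|\le\epsilon$.

Let $g$ and $\tilde g$ be the formal solutions with data $p$ and $p+h$, where $h\in E_K$, and let $\Pi$ be the projection onto $E_K$. The difference $\tilde g-g$ has no component of degree less than $K$. Terms quadratic in it have degree at least $2K$, and are removed by $\Pi$. Thus $V=\Pi(\tilde g-g)$ solves the \emph{linear} equation
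$$
\partial_tV+\cA(t)V=0,\qquad\cA(t)=\Pi\big[\cL-\G(g(t),\cdot)-\G(\cdot,g(t))\big].
$$
Let $S(t,t')$ be its propagator on $E_K$. By \eqref{bil} and \eqref{poly}, for $t\le t_K$,
$$
\|\cA(t)-\Pi\cA\|_{E_K\to E_K}\lesssim K^st+K^{-1}\lesssim\log K .
$$
Proposition \ref{garding} (1) gives $\|S(t,t')\|\le e^{-(\fa-\epsilon)K^s(t-t')}$ for $t'\le t\le t_K$ and large $K$. For the vector $h$ of Proposition \ref{garding} (2), Duhamel's formula then gives
$$
\|S(t_K,0)h-e^{-K^s\zeta_Kt_K}h\|\lesssim K^{-s/4}(\log K)\,K^{-(\fa-\epsilon)M}.
$$
On the other hand, $|e^{-K^s\zeta_Kt_K}|\ge K^{-(\fa+\epsilon)M}$. Since $2\epsilon M<s/4$, we conclude that
\begin{equation}\label{lower}
\|S(t_K,0)\|\ge K^{-\fa M-1}.
\end{equation}

Suppose that $p$ is interior to $\mathcal E_{c,n}$. There is then $\delta>0$ such that $p+h\in\mathcal E_{c,n}$ for all real $h\in E_K$ with $\|h\|\le\delta K^{-r/2}$. For these $h$ we have $\|V(t_K)\|\lesssim K^{n+1-cM}$. Since $S$ is a real operator, $\|S(t_K,0)\|\lesssim K^{n+1+r/2-cM}$. This contradicts \eqref{lower}.
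\end{proof}

\begin{proof}[End of the proof of Theorem \ref{local}]
Let $r>-1-2s$. Polynomials are dense and $\{\fa<c\}$ is open. By Proposition \ref{unstable}, the set $\mathcal E_{c,n}\cap\{\fa<c\}$ is therefore nowhere dense. The union over all $n$ and all rational $c\ge0$ is meagre, which proves (2).

By (1), the open set $\{\fa>0\}$ consists of data having a solution. If $\fa(g^0)\le0$, then concavity and $\fa(0)>0$ give $\fa(\lambda g^0)<0$ for all $\lambda>1$. By (2) with $c=0$, $g^0$ is a limit of data having no solution. This proves (3).

Now let $r\le-1-2s$. By Proposition \ref{unstable} with $c=0$, it suffices to show that the polynomials with $\fa<0$ are dense in $X^r$. The polynomials $q_n=(z_1^2+z_2^2)^n/(2^nn!)$ have norm $1$. Given a polynomial $p$ and $\epsilon>0$, put
$$
q=\epsilon\sum_{n=2}^L\frac{n^s}{\log n}\,q_n .
$$
Then $\|q\|_r^2\lesssim\epsilon^2\sum1/(n\log^2n)\lesssim\epsilon^2$, uniformly in $L$. Evaluating \eqref{symbol} at $\kappa=e_3$, $\psi=0$, $x=0$ gives
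$$
\fa(p+q)\le C(p)-c\,\epsilon\sum_{n=2}^L\frac{n^s}{\log n}\,\frac{\Gamma(n-s)}{n!}.
$$
The summand is comparable to $1/(n\log n)$, so the right side is negative for large $L$.
\end{proof}

\begin{remark}\label{sharpW}
Let $f^0\ge0$ be radial, with $g^0\in X^r$ and $r>-1-2s$. Under \eqref{subg}, we have seen that $\fa(g^0)>0$ for every kernel. If \eqref{subg} fails, then $w_{g^0}(y\eta)>1$ for $y$ in some interval $[y_1,y_2]$. Take
$$
\beta=\theta^{-1-2s}(1+\Lambda\mathbf 1_D),\qquad D=\bigcup_n[y_1/n!,\,y_2/n!].
$$
Along $K=(n!)^2$, the number $a_K(g^0;\kappa,0,0)$ tends to $C-c\Lambda$, with $C$ and $c>0$ independent of $\Lambda$. Thus $\fa(g^0)<0$ for large $\Lambda$.
\end{remark}

\subsection{Radial examples}
For radial data write $u=1+g=\sum a_nx^n/n!$, where $x=z\cdot z/2$. As an identity of formal series, the equation is
$$
\partial_tu(x)=\int\big[u(x\sin^2\theta)u(x\cos^2\theta)-u(x)\big]d\nu .
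$$
Equivalently, $a_0=1$ and
\begin{equation}\label{radial}
a_n'+\lambda_{n,0}a_n=\sum_{j=1}^{n-1}b_{n,j}a_ja_{n-j},\qquad b_{n,j}=\binom nj\int\sin^{2j}\theta\cos^{2n-2j}\theta\,d\nu .
\end{equation}
This system preserves nonnegativity. We have $b_{n+2,2}\gtrsim n^s$ and $b_{2n,n}\ge c_*/n$, where $c_*>0$ depends only on a lower bound for $\beta$.

\begin{lemma}\label{doubling}
Let $(a_n)$ be a nonnegative solution of \eqref{radial}. Suppose that $a_J(t_0)\ge60J\lambda_{J,0}/c_*$ for some $J\ge2$. Then $(a_n(t))_n$ is not polynomially bounded for any $t\ge t_0+2/\lambda_{J,0}$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_{J,0}$, $n_i=2^iJ$, $t_{i+1}=t_i+2^{-i}/\lambda$ and $A_i=a_{n_i}(t_i)$. Lemma \ref{omega} gives $\lambda_{n_i,0}\le2^i\lambda$. Also $a_{n_i}(t)\ge e^{-\lambda_{n_i,0}(t-t_i)}A_i$ for $t\ge t_i$. Keeping only the middle term of \eqref{radial} on $[t_i,t_{i+1}]$, we get
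$$
A_{i+1}\ge\frac{c_*}{e^24^iJ\lambda}A_i^2 .
$$
The numbers $X_i=c_*A_i/(e^24^{i+1}J\lambda)$ thus satisfy $X_{i+1}\ge X_i^2$ and $X_0\ge2$. Hence $a_{n_i}(t)\gtrsim2^{n_i/J}e^{-Ctn_i^s}$ for $t\ge t_0+2/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
(1) The series $e^{x/2}u(x/2)=\sum Z_nx^n/n!$ solves the same equation as $u$. Its coefficients satisfy
$$
Z_n=2^{-n}\sum_i\binom nia_i,\qquad Z_n(0)=\frac{\int|v|^{2n}f^0\,dv}{2^n(2n+1)!!}.
$$
If $g(t)\in\mathscr S'$, then $(a_n(t))$ is polynomially bounded, and so is $(Z_n(t))$.

Take $f^0=\epsilon\sqrt\mu\,e^{-(1+|v|^2)^{s/2}}+\chi$, with $0\le\chi\in C_c^\infty$ radial, such that $\int f^0=1$ and $\int|v|^2f^0=3$. We can make $Z_2(0)$ as large as we wish, by placing a mass $R^{-2}$ near $|v|=R$. Since $\int|v|^{2n}\sqrt\mu\,dv$ is a fixed multiple of $2^n(2n+1)!!$, Jensen's inequality gives $Z_n(0)\gtrsim e^{-Cn^{s/2}}$.

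For $t\le1$ we have $Z_2(t)\ge e^{-\lambda_{2,0}}Z_2(0)$. Thus
$$
Z_{n+2}'+\lambda_{n+2,0}Z_{n+2}\ge Mn^sZ_n ,
$$
with $M$ as large as we wish. By induction on $i$,
$$
Z_{n+2i}(t)\ge e^{-\lambda_{n+2i,0}t}\,\frac{(Mn^st)^i}{i!}\,Z_n(0).
$$
Take $i=\lfloor n^st\rfloor$. Then $\lambda_{n+2i,0}\le C_1n^s$, with $C_1$ depending only on the kernel. If $M\ge e^{C_1+1}$, we obtain $Z_{n+2i}(t)\gtrsim e^{n^st-Cn^{s/2}}$. So Lemma \ref{doubling} applies to $(Z_n)$ at every $t_0\in(0,1]$, with arbitrarily large $J$. This proves (1).

(2) Take $\beta=1+J^{-s}\theta^{-1-2s}$. Then $\lambda_{J,0}\le C_2$, and both $C_2$ and $c_*$ are independent of $J$. Let $g^0=AJx^J/J!$ with $A=60C_2/c_*$. By Lemma \ref{doubling}, the solution is not global. By \eqref{power},
$$
\fa(g^0)\ge J^{-s}\big(c-CAJ\,\Gamma(J-s)/J!\big),
$$
which is positive for large $J$.
\end{proof}

\section{The estimate on the Hermite eigenspaces}\label{S6}

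We prove Proposition \ref{key} by estimating the two factors in \eqref{complex} separately.

\begin{lemma}\label{curve}
For $p\in\cP_j$, $j\ge1$, $0\le\theta\le\pi/4$ and $\tau\ge0$,
$$
\int_0^{2\pi}|p(A_\tau\sigma_\phi^-)|^2d\phi\le C|A_\tau e_1|^{2j}\frac{\|p\|^2}{\sqrt j\,j!}.
$$
\end{lemma}

\begin{proof}
Put $\gamma_\phi=A_\tau\sigma_\phi^-/|A_\tau e_1|$, so that $|\gamma_\phi|\le1$. Define $T:\cP_j\to L^2(0,2\pi)$ by $Tp(\phi)=p(\gamma_\phi)$. The reproducing kernel of $\cP_j$ is $(z\cdot\bar z')^j/j!$, so $TT^*$ has kernel $(\gamma_\phi\cdot\bar\gamma_{\phi'})^j/j!$. By Schur's test, it suffices to prove that
$$
\sup_\phi\int_0^{2\pi}|\gamma_\phi\cdot\bar\gamma_{\phi'}|^jd\phi'\lesssim j^{-1/2}.
$$
If $\tau\ge1$, then \eqref{contract} gives $|\gamma_{\phi'}|^2\le1-c\sin^2\phi'$. If $\tau\le1$, then $A_\tau$ and its inverse are bounded, and
$$
|\gamma_\phi\cdot\bar\gamma_{\phi'}|^2\le1-|\gamma_\phi\wedge\gamma_{\phi'}|^2\le1-c|\sigma_\phi^-\wedge\sigma_{\phi'}^-|^2\le1-\frac c4\sin^2(\phi-\phi').
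$$
In both cases the required bound follows.
\end{proof}

\begin{lemma}\label{orbit}
Let $q\in\cP_m$. On the quadric $z\cdot z=1$, the mean $\int_{SO(3)}|q(Rz)|^2dR$ is a nondecreasing function of $|z|$.
\end{lemma}

\begin{proof}
Expand $q|_{\Sp^2}=\sum Y_l$ in spherical harmonics. For $z,z'\in\Sp^2$, Schur orthogonality and the addition theorem give
$$
\int q(Rz)\overline{q(Rz')}\,dR=\sum_l\|Y_l\|^2_{L^2(\Sp^2)}P_l(z\cdot\bar z').
$$
Both sides are polynomials in $(z,\bar z')$, so the identity extends to the complex quadric. Take $z'=z$. On the quadric $|z|^2\ge1$, and each $P_l$ is nondecreasing on $[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The norm of $\cP_j$ is invariant under rotations, so Lemma \ref{curve} with $\theta=\tau=0$ gives \eqref{circle}.

Apply the Cauchy--Schwarz inequality in \eqref{complex}, and use Lemma \ref{curve} for $p\circ R$. Then integrate in $R$, and use Lemma \ref{orbit} together with \eqref{contract}. For $z=A_\tau e_1$ we obtain
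$$
\int|B_\theta(p,q)(Rz)|^2dR\le C\sin^{2j}\theta\cos^{2m}\theta\,\frac{\|p\|^2}{\sqrt j\,j!}\,|z|^{2j}\int|q(Rz)|^2dR .
$$
By homogeneity and rotation invariance, this holds whenever $z\cdot z\ne0$. We integrate over $|z|=1$, use \eqref{S5norm}, take the square root and integrate in $\theta$. The result is
\begin{equation}\label{almost}
\|\G(p,q)\|\lesssim\frac km\binom kj^{1/2}j^{-1/4}I_{j,m}\|p\|\|q\|,\qquad I_{j,m}=\int\sin^j\theta\cos^m\theta\,d\nu .
\end{equation}
By \eqref{beta}, the Beta integral and \eqref{stirling},
$$
I_{j,m}\lesssim\frac{\Gamma(j/2-s)\Gamma(m/2+1)}{\Gamma(k/2+1-s)}\approx\frac{k^s}{j^{1+s}}\Big(\frac{jm}k\Big)^{1/4}\binom kj^{-1/2}.
$$
This proves \eqref{bil} when $m\ge k/10$. If $m<k/10$, then $I_{j,m}\lesssim2^{-j/2}\le2^{-9k/20}$ and $\binom kj\le(10e)^{k/10}\le2^{k/2}$. The constant in \eqref{almost} is then exponentially small in $k$.
\end{proof}

\section{The symbol of the linearized operator}\label{S7}

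This section proves Proposition \ref{garding}. Fix $p=\sum_{j=2}^Jp_j$; constants may depend on $p$. We set $p_0=1$, $p_1=0$, $w=w_p$ and
$$
\rho=\sqrt K,\qquad y=\rho\theta,\qquad\kappa'=\kappa\cos\theta+\eta\sin\theta .
$$
We omit $p$ from $a_K$ and $\alpha_K$. We use repeatedly that an operator $G\mapsto\langle c(\kappa,\eta)G(\kappa')\rangle_\kappa$ has norm at most $\sup|c|$ on $L^2(\Sp^2)$.

\subsection{Reduction to the sphere}
If $q\in\cP_k$ and $q|_{\Sp^2}=\sum Y_l$, then
$$
\|q\|^2=\sum_lc_{k,l}^2\|Y_l\|^2_{L^2(\Sp^2)},\qquad c_{k,l}^2=(k-l)!!\,(k+l+1)!! .
$$
This is the normalization of the eigenfunctions in \cite[Lemma 7.2]{GLX}. Put $Uq=\sum c_{k,l}Y_l$ and $Uh=(Uh_k)_k$. Then $U$ is an isometry into $\ell^2(\mathbb Z;L^2(\Sp^2))$. Its range consists of the sequences $F$ such that $F_k$ contains only harmonics of degree $l\le k$ with $l\equiv k$ modulo $2$.

For functions on $\Sp^2$, and for sequences of them, write $|F|_a=\|(1+l/\rho)^aF\|$, where $l$ acts as the degree of the harmonic. By \eqref{eig},
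\begin{equation}\label{Lnorm}
K^s|Uh|_s^2\approx(\cL h,h),\qquad h\in E_K .
\end{equation}
Define
$$
(A_KF)_k(\kappa)=\int\Big\langle F_k(\kappa)-e^{-y^2/2}\sum_{j=0}^Jp_j(-y\eta)F_{k-j}(\kappa')\Big\rangle_\kappa d\nu_K(y).
$$
The terms with $j\ge2$ are bounded operators, uniformly in $K$. Since
\begin{equation}\label{Pl}
0\le1-P_l(\cos\theta)\le l(l+1)\theta^2/4,
\end{equation}
we have $\|A_KF\|\lesssim|F|_2$.

\begin{lemma}\label{reduction}
For $h\in E_K$ we have $\|K^{-s}U\cA h-A_KUh\|\lesssim K^{-s/2}|Uh|_s$.
\end{lemma}

\begin{proof}
For $m\in I_K$,
\begin{equation}\label{cos}
|\cos^m\theta-e^{-y^2/2}|\lesssim\rho^{-1}(y^2+y^4)e^{-y^2/2}.
\end{equation}
Also $\int\sin^m\theta\,d\nu\lesssim2^{-K/2}$. Hence $K^{-s}\cL$ agrees, up to $O(\rho^{-1})$, with the part of $A_K$ which does not involve $p_2,\dots,p_J$.

Let $j\ge2$ and $q\in\cP_m$. On the sphere, $\G(p_j,q)=T(q|_{\Sp^2})$, where
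$$
TG(\kappa)=\int\cos^m\theta\,\big\langle p_j\big(\sin\theta(\kappa\sin\theta-\eta\cos\theta)\big)G(\kappa')\big\rangle_\kappa d\nu .
$$
The value of $p_j$ here is $p_j(-\theta\eta)+O(\theta^{j+1})$. With \eqref{cos}, it follows that $-K^{j/2-s}T$ differs from the $j$th term of $A_K$ by $O(\rho^{-1})$ in norm.

It remains to account for the weights $c_{k,l}$. The map $(p_j,G)\mapsto TG$ commutes with rotations. By the Clebsch--Gordan rule, $T$ sends degree $l$ only to degrees $l'$ with $|l'-l|\le j$, and by parity $l'-l\equiv j$ modulo $2$. For these indices, $c_{m+j,l'}^2/c_{m,l}^2$ is a product of $j$ factors of the form $m\pm l+O(1)$. Thus
$$
c_{m+j,l'}/c_{m,l}=K^{j/2}\big(1+O(\rho^{-1}+l/K)\big).
$$
As $l\le2K$, we have $\rho^{-1}+l/K\lesssim K^{-s/2}(1+l/\rho)^s$. Summing over the finitely many values of $j$ and $l'-l$ proves the lemma.
\end{proof}

The Fourier transform $F\mapsto\sum_k(-1)^ke^{ik\psi}F_k$ turns $A_K$ into the family of operators
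$$
A_{K,\psi}G(\kappa)=\int\big\langle G(\kappa)-w(ye^{i\psi}\eta)G(\kappa')\big\rangle_\kappa d\nu_K(y).
$$

\subsection{The lower bound}

\begin{lemma}\label{sphere}
Let $\epsilon>0$. For large $K$, all $\psi$ and all smooth $G$,
$$
\re(A_{K,\psi}G,G)\ge\alpha_K\|G\|^2-C\epsilon|G|_s^2 .
$$
\end{lemma}

\begin{proof}
We choose parameters $\delta$, $M$, $\sigma$ in this order, and then take $K$ large.

\emph{Step 1.} Let $A^\delta$ and $a^\delta$ be obtained from $A_{K,\psi}$ and $a_K$ by restricting the integral to $\delta\le y\le1/\delta$. In the part of the operator which is removed, the term $G-e^{-y^2/2}\langle G(\kappa')\rangle_\kappa$ is nonnegative, and the rest has norm $O(\delta^{2-2s})$. Thus
$$
\re(A_{K,\psi}G,G)\ge\re(A^\delta G,G)-C\delta^{2-2s}\|G\|^2 .
$$
For $x\perp\kappa$ we have
$$
|a^\delta-a_K|\lesssim(1+|x|^2)\delta^{2-2s}+\delta^{2s},\qquad\re a^\delta\ge c\min(|x|,1/\delta)^{2s}-C .
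$$
The second bound follows from $\sup_{t\ge1}|J_0(t)|<1$. Use the first bound for bounded $x$ and the second for large $x$. Since $\alpha_K$ is bounded, we can fix $\delta$ with $\delta^{2-2s}\le\epsilon$ such that $\re a^\delta\ge\alpha_K-\epsilon$ everywhere, for all large $K$.

\emph{Step 2.} The operator $A^\delta-\alpha_K$ has norm at most $C_\delta$. Removing from $G$ the harmonics of degree $l>M\rho$ changes its quadratic form by at most $C_\delta M^{-s}|G|_s^2$. Fix $M\ge1$ with $C_\delta M^{-s}\le\epsilon$. We may now assume that $\|\nabla G\|\le2M\rho\|G\|$.

\emph{Step 3.} Take a smooth partition $\sum\chi_i^2=1$, where $\chi_i$ is supported in a cap of radius $\sigma$ with centre $\kappa_i$. Put $G_i=\chi_iG$. Since $\theta\le1/(\delta\rho)$, for large $K$ we have
$$
(A^\delta G,G)=\sum_i(A^\delta G_i,G_i)+O_{\delta,\sigma}(\rho^{-1})\|G\|^2,\qquad\sum_i\|\nabla G_i\|^2\le9M^2\rho^2\|G\|^2 .
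$$
Near $\kappa_i$, use the orthogonal projection $X\in\kappa_i^\perp$ as a chart. Write $\eta$ as the image of a unit vector $\eta_0\perp\kappa_i$ under the smallest rotation taking $\kappa_i$ to $\kappa$. Then $\eta=\eta_0+O(\sigma)$, and the area element is constant up to a factor $1+O(\sigma)$. For fixed $\eta_0$ and $\theta\le\sigma$, the map $\kappa\mapsto\kappa'$ becomes
$$
X\mapsto X+\theta\eta_0+O(\sigma\theta),
$$
and it is $O(\theta)$-close to the identity in $C^1$. By the mean value formula, dropping these three errors changes $(A^\delta G_i,G_i)$ by at most
$$
C_\delta\,\sigma\big(\|G_i\|+\rho^{-1}\|\nabla G_i\|\big)\|G_i\| .
$$
What remains is the quadratic form of the Fourier multiplier $a^\delta(\kappa_i,\psi,D_X/\rho)$ on the plane. By Step 1 and Plancherel's theorem,
$$
\re(A^\delta G,G)\ge\big(\alpha_K-\epsilon-C_\delta M\sigma-O_{\delta,\sigma}(\rho^{-1})\big)\|G\|^2 .
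$$
Choosing $\sigma$ small and then $K$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{garding} (1)]
Lemmas \ref{reduction} and \ref{sphere}, with \eqref{Lnorm}, give for large $K$
\begin{equation}\label{window}
\re(\cA h,h)\ge\fa(p)\|h\|_s^2-C\epsilon(\cL h,h),\qquad h\in E_K .
\end{equation}
Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_n\chi(\cdot-n)^2=1$. For a general $h$ and an integer $L\ge1/\epsilon$, put $h^{(n)}=\chi(\N/L-n)h$. The operator $\cL$ preserves the degree, and $\G(p,\cdot)$ raises it by at most $J$. Hence, by \eqref{bil},
$$
\Big|(\cA h,h)-\sum_n(\cA h^{(n)},h^{(n)})\Big|\le CL^{-1}\|h\|_s^2 .
$$
For large $n$ we have $h^{(n)}\in E_{(n-1)L}$, and \eqref{window} applies. The finitely many other terms are $O(\|h\|^2)$. Therefore
$$
\re(\cA h,h)\ge\fa(p)\|h\|_s^2-C\epsilon(\cL h,h)-C_\epsilon\|h\|^2 .
$$
By \eqref{bil} again, $(\cL h,h)\le\re(\cA h,h)+C\|h\|_s^2$. Inserting this bound and renaming $\epsilon$ gives the result.
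\end{proof}

\subsection{The approximate eigenfunctions}

\begin{proof}[Proof of Proposition \ref{garding} (2)]
Choose $\kappa_0$, $\psi$ and $|x|\le C$ such that $\zeta_K=a_K(\kappa_0,\psi,x)$ has real part $\alpha_K$. Let $\chi$ be a smooth bump of width $K^{-1/4}$ at $\kappa_0$ with $\|\chi\|=1$. Put $E(\kappa)=e^{i\rho x\cdot\kappa}$ and $G=\chi E$. Then $|G|_3\le C$, and
\begin{equation}\label{split}
A_{K,\psi}G=\chi A_{K,\psi}E-\int\big\langle w(ye^{i\psi}\eta)E(\kappa')\big(\chi(\kappa')-\chi(\kappa)\big)\big\rangle_\kappa d\nu_K .
\end{equation}

Since $E(\kappa')=E(\kappa)e^{iy\,x\cdot\eta}(1+O(y^2/\rho))$, we have
$$
A_{K,\psi}E=\big(a_K(\kappa,\psi,x)+O(\rho^{-1})\big)E .
$$
The even part of the function $\xi\mapsto w(e^{i\psi}\xi)e^{ix\cdot\xi}$ on $\R^3$ has gradient $O(|\xi|e^{-|\xi|^2/4})$. Hence $a_K$ is Lipschitz in $\kappa$, uniformly in $K$. The first term of \eqref{split} is therefore $\zeta_KG+O(K^{-1/4})$ in $L^2$.

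In the second term, write $w(ye^{i\psi}\eta)E(\kappa')=e^{-y^2/2}E(\kappa)+O(ye^{-y^2/4})$. By \eqref{Pl},
\begin{gather*}
\big\|\langle\chi(\kappa')-\chi(\kappa)\rangle_\kappa\big\|\le\theta^2\|\Delta\chi\|\lesssim y^2K^{-1/2},\\
\big\|\langle|\chi(\kappa')-\chi(\kappa)|^2\rangle_\kappa^{1/2}\big\|\le\theta\|\nabla\chi\|\lesssim yK^{-1/4}.
\end{gather*}
It follows that $\|(A_{K,\psi}-\zeta_K)G\|\lesssim K^{-1/4}$.

Set $F_k=|I_K|^{-1/2}(-1)^ke^{-ik\psi}G$ for $k\in I_K$, and $F_k=0$ otherwise. The two ends of $I_K$ affect at most $2J$ components of $A_KF$, each by $O(|I_K|^{-1/2})$. So $\|(A_K-\zeta_K)F\|\lesssim K^{-1/4}$.

Finally we move $F$ into $UE_K$. The involution $(PF)_k(\kappa)=(-1)^kF_k(-\kappa)$ commutes with $A_K$. The sequence $F+PF$ has norm $\sqrt2$ and contains only degrees $l\equiv k$ modulo $2$. Since $|F|_3\le C$, removing the degrees $l>K$ changes it by $O(K^{-1/2})$ in the norm $|\cdot|_2$. After normalization we obtain $Uh$, with $h\in E_K$, $\|h\|=1$, $|Uh|_s\le C$ and
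$$
\|(A_K-\zeta_K)Uh\|\lesssim K^{-1/4}.
$$
Lemma \ref{reduction} gives $\|K^{-s}\cA h-\zeta_Kh\|\lesssim K^{-1/4}+K^{-s/2}\lesssim K^{-s/4}$.
\end{proof}

\end{document}
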